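# Power corrections to event shape distributions in deep inelastic scattering beyond the constant shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading hadronization correction to event shape distributions in deep inelastic scattering as a function of the value of the shape variable. It replaces the constant shift that has so far been applied to the next-to-next-to-leading order (NNLO) predictions. For the five distributions measured by H1 and ZEUS, the dipole formula known from $e^+e^-$ annihilation diverges when a hard parton approaches the boundary of the current hemisphere. We show that this divergence cancels against a collinear contribution. The resulting correction is of order $(\Lambda/Q)\ln(Q/\Lambda)$, and thus parametrically larger than the constant shift. We obtain the coefficient of the logarithm in closed form, with no new parameter, and a factorization formula for the remaining $1/Q$ term. At the kinematical ridges of thrust and the $C$-parameter, the correction scales as $(\Lambda/Q)^{1/4}$. The results hold at the first non-trivial order in $\alpha_s$, within the dispersive model supplemented by collinear factorization.

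## 1 Introduction

Event shape distributions in deep inelastic scattering (DIS) probe QCD over a wide range of hard scales $Q$ within one experiment. They were measured precisely by H1 [1] and ZEUS [2]. Their logarithmically enhanced terms have been resummed to next-to-leading logarithmic accuracy [3], and the NNLO corrections were computed by Gehrmann, Huss, Mo and Niehues [4]. For the related 1-jettiness variable, resummation has reached N$^3$LL [5].

The NNLO scale uncertainties amount to a few per cent at medium and high $Q$, so the treatment of hadronization matters. In [4], the parton-level distribution in a variable $F$ is shifted by a constant $a_FP$, where $P\propto1/Q$ is taken from the dispersive model [6,7]. The coefficients $a_F$ refer to the limit $F\to0$. The authors note that their use at all $F$ is an approximation, and they find discrepancies with the low-$Q$ data near a kinematical ridge. More recent studies of hadronization in DIS [5,8,9] are also based on soft radiation from only two hard directions. Three hard partons have been considered for near-planar events [10].

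In $e^+e^-$ annihilation, the shift is now known to depend on $F$. This was found at the $C$-parameter shoulder by Luisoni, Monni and Salam [11]. Caola et al. [12,13] then derived a dipole formula for generic three-jet kinematics, which has been used in fits of $\alpha_s$ [14] and connected to the two-jet region [15].

Here we obtain the $F$-dependent correction in DIS. The dipole formula does not suffice for this purpose. The DIS variables count only particles in a fixed hemisphere, and a hard jet can straddle its boundary. These configurations turn out to give the dominant correction.

Section 2 defines the variables, and Section 3 describes the two-parton final states. The soft and collinear hadronization effects are computed in Section 4. They are combined into the hadron-level prediction in Section 5, where we also treat the ridges. We conclude in Section 6.

## 2 Event shape variables

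We work in the Breit frame, with boson momentum $q=Qe$ and $e=(0,0,0,-1)$. For any momentum $k$ we write
$$\ell(k)=-e\cdot k=-k_z ,$$
so that the current hemisphere is $\ell(k)>0$. Let $p_C$ be the total momentum in this hemisphere, $E_C$ its energy and $\ell_C=\ell(p_C)$. All particles are taken to be massless. With sums restricted to the current hemisphere,
$$
\tau_\gamma=1-\frac{\ell_C}{E_C},\qquad
\tau_T=1-\max_{\vec n_T}\frac{\sum_h|\vec p_h\cdot\vec n_T|}{E_C},\qquad
\rho=\frac{p_C^2}{4E_C^2},
$$
$$
B_\gamma=\frac{\sum_h|\vec p_{t,h}|}{2E_C},\qquad
C=\frac{3}{2E_C^2}\sum_{h,h'}E_hE_{h'}\sin^2\theta_{hh'} .\tag{1}
$$
Events must satisfy $E_C>\epsilon_{\rm lim}$, with $\epsilon_{\rm lim}=Q/10$ for H1 and $Q/4$ for ZEUS. We also consider the 1-jettiness $\tau_Q=1-2\ell_C/Q$, called $\tau_1^b$ in [5], which needs no energy cut.

We describe each distribution through its weighted integrals
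$$\sigma[f]=\int{\rm d}F\,f(F)\,\frac{{\rm d}\sigma}{{\rm d}F}.\tag{2}$$
The weight $f$ is smooth and vanishes near $F=0$ and near the upper end of the range. This end is at $1,\frac12,\frac14,\frac12,1$ for the variables in (1), and at $1$ for $\tau_Q$.

## 3 Two-parton final states

### 3.1 Kinematics and cross section

The lowest-order contribution to (2) comes from $\gamma^*(q)+p_0\to p_1+p_2$, which we call the Born process. Its usual variables are $\xi=Q^2/(2p_0\cdot q)$ and $z=p_0\cdot p_1/p_0\cdot q$. We set
$$\beta=2\xi-1,\qquad w=2z-1,\qquad E=\frac{Q}{1+\beta}.$$
With $\ell_i=\ell(p_i)$, one has $E_0=-\ell_0=E$ and
$$
E_{1,2}=\frac E2(1\pm\beta w),\qquad \ell_{1,2}=\frac E2(\beta\pm w),\qquad p_t=\frac E2\sqrt{(1-\beta^2)(1-w^2)} .\tag{3}
$$
The invariants $s_{ij}=2p_i\cdot p_j$ are $s_{12}=E^2(1-\beta^2)$ and $s_{01},s_{02}=E^2(1+\beta)(1\pm w)$.

Both partons are in the current hemisphere if $|w|<\beta$. In that case
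$$
\tau_\gamma=1-\beta,\qquad \rho=\frac{1-\beta^2}{4},\qquad B_\gamma=\frac{p_t}{E},
$$
$$
C=\frac{3\beta^2(1-\beta^2)(1-w^2)}{1-\beta^2w^2},\qquad (1-\tau_T)^2=\max\left(\beta^2,\,1-\beta^2+\beta^2w^2\right).\tag{4}
$$
If only parton $a$ is inside, then $\tau_\gamma=1-\ell_a/E_a$, $B_\gamma=p_t/(2E_a)$ and $\rho=C=\tau_T=0$. The support of $f$ and the energy cut exclude all soft and collinear limits of the Born process.

We write ${\rm d}\sigma_B=W(\beta,w)\,{\rm d}\beta\,{\rm d}w$, with a sum over partonic channels understood. For photon exchange at fixed $x$ and $Q^2$, each channel with parton density $f_0$ contributes [7]
$$
W=\frac{\alpha^2\alpha_se_q^2}{4Q^4}\,\frac{f_0(x/\xi)}{\xi}\left[\big(1+(1-y)^2\big)M_T+2(1-y)M_L\right].\tag{5}
$$
Taking parton 1 to be the quark,
$$
M_T^q=C_F\left[\frac{\xi^2+z^2}{(1-\xi)(1-z)}+2\xi z+2\right],\qquad M_L^q=4C_F\xi z,
$$
$$
M_T^g=T_F\left[\xi^2+(1-\xi)^2\right]\frac{z^2+(1-z)^2}{z(1-z)},\qquad M_L^g=8T_F\xi(1-\xi).
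$$

We will need to distinguish outgoing gluons polarized in the parton plane ($g_\parallel$) from those polarized normal to it ($g_\perp$). The longitudinal term is shared equally between the two. For $g_\perp$, the two diagrams do not interfere when the photon indices are contracted with $-g^{\mu\nu}$, which gives
$$M_T^{q\perp}-\tfrac12M_L^{q\perp}=\frac{C_F}{2}\left[\frac{1-\xi}{1-z}+\frac{1-z}{1-\xi}\right].$$

### 3.2 The hemisphere boundary

On the lines $w=\pm\beta$ with $0<\beta<1$, one parton $b$ lies on the boundary while the other parton $a$ is inside. With $v=\beta^2$, Eq. (3) gives
$$E_a=\frac E2(1+v),\qquad \ell_a=\beta E,\qquad E_b=p_t=\frac E2(1-v).$$
Since $E_a\ge(\sqrt2-1)Q$, the energy cut is always passed. Let $W_b(\beta)$ be the value of $W$ on these lines, summed over all cases in which the boundary parton is of type $b\in\{q,g_\parallel,g_\perp\}$. Antiquarks are counted as $q$. Near the boundary,
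$${\rm d}\sigma_B=\frac2E\,W_b(\beta)\,{\rm d}\beta\,{\rm d}\ell_b .\tag{6}$$

Suppose that a fraction $u$ of the momentum of $b$ enters the current hemisphere. Evaluating (1) on the momenta $p_a$ and $up_b$ defines a function $F_\beta(u)$, listed in Table 1.

| $F$ | $F_\beta(u)$ | $F_\beta'(1)$ | $F_\beta'(0)$ |
|---|---|---|---|
| $\tau_\gamma$ | $1-\dfrac{2\beta}{D}$ | $\dfrac{\beta(1-v)}{2}$ | $\dfrac{2\beta(1-v)}{(1+v)^2}$ |
| $B_\gamma$ | $\dfrac{(1+u)(1-v)}{2D}$ | $\dfrac{v(1-v)}{4}$ | $\dfrac{v(1-v)}{(1+v)^2}$ |
| $\rho$ | $\dfrac{u(1-v)}{D^2}$ | $\dfrac{v(1-v)}{4}$ | – |
| $C$ | $\dfrac{12uv(1-v)}{(1+v)D^2}$ | $\dfrac{3v^2(1-v)}{1+v}$ | – |
| $\tau_T$ | $1-\dfrac{\sqrt{4v+(1+u)^2(1-v)^2}}{D}$ | $\dfrac{v^2(1-v)}{2\sqrt{1-v+v^2}}$ | – |

**Table 1.** Event shapes on the boundary, with $D=1+v+u(1-v)$. The omitted entries are not needed, because $F_\beta(0)=0$ lies outside the support of $f$.

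For $C$ and $\tau_T$, the function $F_\beta(1)$ has an interior maximum in $\beta$:
$$C_*=9-6\sqrt2\ \ \text{at}\ \ v=\sqrt2-1,\qquad \tau_{T*}=1-\frac{\sqrt3}{2}\ \ \text{at}\ \ v=\frac12 .\tag{7}$$
These are the kinematical ridges [3], seen in [4] at $C\approx0.515$ and $\tau_T\approx0.13$.

## 4 Hadronization effects

Let $\Lambda$ denote a generic hadronic scale, and set $\lambda=PQ/2$. Here $P$ is the universal factor of the dispersive model,
$$P=\frac{8C_F}{\pi^2}\,\mathcal M\,\frac{\mu_I}{Q}\left\{\alpha_0(\mu_I)-\alpha_s(Q)-\dots\right\}.$$
It contains the Milan factor $\mathcal M$, the mean coupling $\alpha_0$ below the scale $\mu_I$, and the perturbative subtraction terms given in [4]. We work at leading order in the hard coupling and make two assumptions.

**(A) Soft radiation.** Each colour dipole $(ij)$ radiates uniformly in its own rapidity $\eta$ and azimuth $\phi$. The mean transverse momentum per unit rapidity is $c_{ij}\lambda$, where $c_{ij}=-\mathbf T_i\cdot\mathbf T_j/C_F$. The recoil is linear in the soft momentum and collinear safe, and the weight of the Born configuration is unchanged.

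The colour factor is $c_{ij}=-1/8$ for a dipole between two quark legs and $9/8$ for a quark–gluon dipole. Assumption (A) is the form of the dispersive model used in [11–14]. In an abelian large-$n_f$ theory, Ref. [12] shows that radiation integrated at fixed Born momenta gives no linear correction, including for dipoles with an incoming leg. Ref. [13] shows that the remaining term is the effect of one soft massless particle, multiplied by a universal constant. The extension to hard gluons is assumed there, as it is here.

**(B) Collinear fragmentation.** A final-state parton $b$ turns into hadrons with momentum fractions $z_h$, $\sum_hz_h=1$, and transverse momenta of order $\Lambda$. Their distribution depends only on the type and polarization of $b$. For $z_h\ll1$ it is invariant under a common rescaling of the $z_h$, up to corrections of relative order $z_h$.

This is collinear factorization with a boost-invariant rapidity plateau, as in the tube model [16]. The plateau is the region where (A) and (B) overlap. It is therefore azimuthally symmetric and carries a mean transverse momentum per unit rapidity
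$$\lambda_b=\lambda\sum_{j\ne b}c_{bj}=\lambda\,\frac{C_b}{C_F},\qquad C_q=C_F,\quad C_g=C_A .$$
The low-scale perturbative contribution is understood to be subtracted from all averages, as it is in $P$. Error estimates are given up to powers of $\ln(Q/\Lambda)$.

We introduce a scale $\nu$ with $\Lambda\ll\nu\ll Q$. It divides the Born phase space into the bulk, $|\ell_1|,|\ell_2|>\nu$, and the strips, $|\ell_b|<\nu$.

### 4.1 Partons away from the boundary

A soft particle $k=\omega(1,\vec n)$ changes $F$ by an amount $G_F(k)$, which vanishes for $\ell(k)<0$. For $\ell(k)>0$, expanding (1) gives
$$
G_{\tau_\gamma}=\frac{(1-\tau_\gamma)\,\omega-\ell(k)}{E_C},\qquad
G_{\tau_T}=\frac{\omega}{E_C}\big(1-\tau_T-|\vec n\cdot\vec n_T|\big),\qquad
G_\rho=\frac{p_C\cdot k}{2E_C^2}-\frac{2\rho\,\omega}{E_C},
$$
$$
G_{B_\gamma}=\frac{\omega}{E_C}\left(\frac{|\vec n_t|}{2}-B_\gamma\right),\qquad
G_C=\frac{\omega}{E_C}\left(3\sum_{\ell_a>0}\frac{E_a}{E_C}\sin^2\theta_{ak}-2C\right).\tag{8}
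$$

An emission from the dipole $(ij)$ with transverse momentum $\kappa$ has $k=\kappa\hat k$, where
$$\hat k=\frac{e^{\eta}p_i+e^{-\eta}p_j}{\sqrt{s_{ij}}}+n_\perp(\phi),\qquad n_\perp^2=-1 .$$
The transverse recoil is linear in $n_\perp$ and averages to zero. The longitudinal recoil rescales $p_i$ and $p_j$. By collinear safety, removing a fraction $\varepsilon$ of $p_i$ changes $F$ by $-\varepsilon G_F(p_i)$. The incoming parton has $G_F(p_0)=0$, so its recoil plays no role.

The mean change of $F$ is therefore $a_F(\beta,w)P$, with
$$
a_F=\frac Q2\sum_{i<j}c_{ij}\int{\rm d}\eta\int_0^{2\pi}\frac{{\rm d}\phi}{2\pi}\left[G_F(\hat k)-\frac{e^{\eta}G_F(p_i)+e^{-\eta}G_F(p_j)}{\sqrt{s_{ij}}}\right].\tag{9}
$$
This is the DIS counterpart of the formula of [13]. The function $G_F$ is smooth near each hard parton. After the $\phi$ integration, the integrand thus falls like $e^{-|\eta|}$ and the integral converges.

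### 4.2 Momentum flow into the current hemisphere

Replacing $G_F(k)$ by $k^\mu\theta(\ell(k))$ in the integral in (9) defines a vector $V^\mu_{ij}$, such that
$$\langle\delta p_C\rangle=\lambda\sum_{i<j}c_{ij}V_{ij}.$$
We first compute its component $\psi=\ell(V_{ij})$. Define
$$\gamma=\frac{4\ell_i\ell_j}{s_{ij}} .$$
The part of $e$ transverse to the dipole has length $r=\sqrt{1+\gamma}$. Shifts of $\eta$ do not change the integral.

For $\gamma<0$, the partons lie in opposite hemispheres, and we can take $\ell(\hat k)=\sqrt{-\gamma}\,\sinh\eta+r\cos\phi$. The subtraction removes the term that grows with the upper limit of $\eta$, leaving
$$
\psi=\int_0^{2\pi}\frac{{\rm d}\phi}{2\pi}\left[r\cos\phi\;{\rm arsinh}\frac{r\cos\phi}{\sqrt{-\gamma}}-\sqrt{1-r^2\sin^2\phi}\right].
$$

For $\gamma>0$, the partons lie in the same hemisphere. Under the $\phi$ integral, the subtracted integrand reduces to the positive part of $r\cos\phi-\sqrt\gamma\cosh\eta$. Hence
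$$
\psi=\frac2\pi\int_0^{\arcsin(1/r)}{\rm d}\phi\left[r\cos\phi\;{\rm arcosh}\frac{r\cos\phi}{\sqrt{\gamma}}-\sqrt{1-r^2\sin^2\phi}\right].
$$

In both cases we integrate the first term by parts and substitute $t=r\sin\phi$, with the result
$$\psi(\gamma)=\frac2\pi\int_0^{\min(1,r)}\frac{(2t^2-1)\,{\rm d}t}{\sqrt{(1-t^2)(r^2-t^2)}} .$$
We also need $\chi=2(1+\gamma)\psi'$. In terms of the complete elliptic integrals $\mathbf K$ and $\mathbf E$ with parameter $m$,
$$
\gamma<0,\ m=r^2:\qquad \psi=\frac2\pi\left[\mathbf K-2\mathbf E\right],\qquad \chi=\frac2\pi\left[\mathbf K-\frac{1+2\gamma}{\gamma}\mathbf E\right],
$$
$$
\gamma>0,\ m=r^{-2}:\qquad \psi=\frac{2}{\pi r}\left[(1+2\gamma)\mathbf K-2r^2\mathbf E\right],\qquad \chi=\frac{2r}{\pi}\left[2\mathbf K-\frac{1+2\gamma}{\gamma}\mathbf E\right].\tag{10}
$$

For a spacelike $e$ of arbitrary norm $N=-e^2$, homogeneity shows that the same integral equals $\sqrt N\,\psi(\gamma/N)$. Applying $-\partial/\partial e_\mu$ at $N=1$ gives the full vector,
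$$V_{ij}=(\psi-2\gamma\psi')\,e+\frac{4\psi'}{s_{ij}}\,(\ell_jp_i+\ell_ip_j).\tag{11}$$

For the three dipoles of the Born process, Eq. (3) yields
$$\gamma_{12}=\frac{\beta^2-w^2}{1-\beta^2},\qquad \gamma_{01},\gamma_{02}=-\frac{2(\beta\pm w)}{(1+\beta)(1\pm w)} .$$
It follows that $\langle\delta\ell_C\rangle=\lambda\Psi$ and $\langle\delta E_C\rangle=\lambda X$, where
$$
\Psi=\sum_{i<j}c_{ij}\,\psi(\gamma_{ij}),\qquad X=\beta\,c_{12}\,\chi(\gamma_{12})-c_{01}\,\chi(\gamma_{01})-c_{02}\,\chi(\gamma_{02}).\tag{12}
$$
Three of the variables depend only on $p_C$, so their coefficients are now known in closed form:
$$
a_{\tau_Q}=-\Psi,\qquad a_{\tau_\gamma}=\frac{Q}{2E_C}\big[(1-\tau_\gamma)X-\Psi\big],\qquad a_\rho=\frac\beta2\,a_{\tau_\gamma}.\tag{13}
$$
The last relation holds for $|w|<\beta$, the only region with $\rho>0$.

As a check, consider the single dipole of lepton–quark scattering. It has $\gamma=-1$, $\psi=-1$, $\chi=0$ and $E_C=Q/2$. We recover the known values $a_{\tau_\gamma}=1$ and $a_\rho=1/2$, and (9) likewise gives $a_{\tau_T}=1$ and $a_C=3\pi/2$ [7].

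As $\gamma\to0$ from either side, Eq. (10) gives $\psi'=-1/(\pi\gamma)+\mathcal O(\ln|\gamma|)$. When parton $b$ approaches the boundary, (11) therefore implies
$$\langle\delta p_C\rangle=-\frac{\lambda_b}{\pi\ell_b}\,p_b+\mathcal O\!\left(\lambda\ln\frac{Q}{|\ell_b|}\right).\tag{14}$$
This pole has the same origin as the $1/R$ hadronization correction to jets of small radius [17].

The pole of every $a_F$ follows from (14). Near the direction of $p_b$, each expression in (8) is a linear function of $k$ plus a remainder of order $\omega\theta_{bk}^2$. The remainder gives a bounded contribution to (9), while the linear part is determined by $V_{ij}$. Up to integrable logarithms,
$$
Pa_F\to-\frac{\lambda_b}{\pi\ell_b}F'_\beta(1)\quad(\ell_b\to0^+),\qquad Pa_F\to-\frac{\lambda_b}{\pi\ell_b}F'_\beta(0)\quad(\ell_b\to0^-).\tag{15}
$$
Since $F$ jumps at the boundary, the two sides do not combine into a principal value. With $h(u)=f(F_\beta(u))$, the bulk contribution to $\sigma[f]$ contains
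$$\sum_b\int_0^1{\rm d}\beta\,\frac{2W_b}{E}\,\frac{\lambda_b}{\pi}\,\big[h'(0)-h'(1)\big]\ln\frac Q\nu .\tag{16}$$
The dipole formula alone thus diverges for $\nu\to0$.

### 4.3 Partons close to the boundary

Hard collinear splittings normally give no linear correction, because odd powers of their transverse momentum cancel in an unrestricted azimuthal integral [12]. In the strips, the hemisphere condition restricts that integral.

Write $\ell$ for $\ell_b$, and let $k_h$ be the component along the current axis of the transverse momentum of hadron $h$ relative to $p_b$. The hadron is inside the hemisphere if $z_h\ell+k_h>0$. The fraction of the jet that is counted is therefore
$$U(\ell)=\sum_hz_h\,\theta(z_h\ell+k_h).\tag{17}$$
At parton level this fraction is $\theta(\ell)$. By (6), the strips contribute $\sum_b\int{\rm d}\beta\,(2W_b/E)\,S_b$, where
$$S_b=\int_{-\nu}^{\nu}{\rm d}\ell\,\big\langle h(U(\ell))-h(\theta(\ell))\big\rangle_b\tag{18}$$
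and the average is over the fragmentation of $b$.

We first determine the behaviour at $\ell\gg\Lambda$. Only hadrons with $z_h\lesssim\Lambda/\ell$ can then cross the boundary, and
$$1-U(\ell)=\frac Y\ell,\qquad Y=\sum_hz_h\ell\;\theta(-k_h-z_h\ell).\tag{19}$$
The variable $Y$ is of order $\Lambda$ and involves $\ell$ only through the products $z_h\ell$. By (B), its distribution is independent of $\ell$. A plateau hadron of transverse momentum $\kappa$ contributes to its mean with the weight
$$\int\frac{{\rm d}z}{z}\int_0^{2\pi}\frac{{\rm d}\phi}{2\pi}\;z\ell\;\theta(\kappa\cos\phi-z\ell)=\frac\kappa\pi .$$
Hence $\langle Y\rangle_b=\lambda_b/\pi$, which reproduces the residue in (14) without use of the elliptic integrals.

A rotation by $\pi$ about $p_b$ reverses all $k_h$. It leaves an unpolarized quark or a linearly polarized gluon unchanged. Thus $U(\ell)$ and $1-U(-\ell)$ have the same distribution, and
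$$S_b=\frac12\int_{-\nu}^{\nu}{\rm d}\ell\,\big\langle h(U)+h(1-U)-h(0)-h(1)\big\rangle_b .$$
We isolate the endpoint behaviour by defining
$$H_\beta(u)=h(u)+h(1-u)-h(0)-h(1)-\big[h'(0)-h'(1)\big]\,u(1-u).\tag{20}$$
This function has double zeros at $u=0$ and $u=1$, so its average falls like $\Lambda^2/\ell^2$. By contrast, $\langle U(1-U)\rangle_b\to\lambda_b/(\pi|\ell|)$. We can therefore define a scale $\Lambda_b$ and a function $L_b$ on $0<u<1$ by
$$
\int_{-\nu}^{\nu}{\rm d}\ell\,\langle U(1-U)\rangle_b=\frac{2\lambda_b}{\pi}\ln\frac{\nu}{\Lambda_b}+\mathcal O\!\left(\frac{\Lambda^2}{\nu}\right),\qquad
L_b(u)=\int_{-\infty}^{\infty}{\rm d}\ell\,\big\langle\delta(u-U(\ell))\big\rangle_b .\tag{21}
$$
Then
$$
S_b=\frac{\lambda_b}{\pi}\big[h'(0)-h'(1)\big]\ln\frac{\nu}{\Lambda_b}+\frac12\int_0^1{\rm d}u\,L_b(u)H_\beta(u)+\mathcal O\!\left(\frac{\Lambda^2}{\nu}\right).\tag{22}
$$
The dependence on $\nu$ cancels against (16). The quantities $\Lambda_b$ and $L_b$ are properties of the fragmenting parton alone. They are independent of $F$, $x$, $Q$ and $\beta$.

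It remains to bound the terms that were neglected.

1. In the bulk, $F$ was linearized in the soft momenta. By (19), the quadratic terms are of order $\Lambda^2/\ell^2$. They integrate to $\Lambda^2/(Q\nu)$, as does the remainder in (22).
2. In the strips, wide-angle hadrons and the angular spread of the jets change $F$ by $\mathcal O(\Lambda/Q)$ at fixed $U$. The strips have relative width $\nu/Q$, so this gives $\Lambda\nu/Q^2$.
3. We set $\ell=0$ in $W$ and in $F_\beta$. This is a relative error $|\ell|/Q$ on an integrand of order $\min(1,\Lambda/|\ell|)$, and again gives $\Lambda\nu/Q^2$. The overlap of the two strips near $\beta=w=0$ is of the same order.
4. Recoil against other emissions translates $\ell$ by an amount with zero mean. A translation affects (18) only at its endpoints, so the linear term averages to zero.

The strips with $\beta<0$ do not contribute. There, either the energy cut fails or $F$ is close to an end of its range. For $\nu=\sqrt{\Lambda Q}$, all neglected terms are of order $(\Lambda/Q)^{3/2}$ relative to the Born cross section.

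### 4.4 Single-splitting estimate

The soft parameter $\alpha_0$ does not determine $\Lambda_b$ or $L_b$. We estimate them by keeping one splitting, with probability
$$\frac{\delta\alpha(\kappa)}{\pi}\,\frac{{\rm d}\kappa}{\kappa}\,\hat P_b(u,\phi)\,{\rm d}u\,\frac{{\rm d}\phi}{2\pi}.$$
Here $\hat P_b$ is the splitting function, and the non-perturbative part of the coupling is normalized to $\lambda_b=(2C_b/\pi)\int{\rm d}\kappa\,\delta\alpha$. This is an additional model. It also provides an explicit example of (22).

Let $\bar u=1-u$ and $c=\max(\cos\phi,0)$. For $-\nu<\ell<0$, the daughter with fraction $u$ is inside over a range of $\ell$ of length $\min(\kappa c/u,\nu)$. Write $\hat P_b(u)+\hat P_b(\bar u)=2C_b\,g_b(u)/(u\bar u)$. The polarization terms $\pm\cos2\phi$ have no soft singularity and average to $\pm1/3$ with the weight $c$. With $n=n_fT_F/C_A$,
$$
g_q=1-\tfrac32u\bar u,\qquad g_{\parallel,\perp}=(1-u\bar u)^2\pm\tfrac13(u\bar u)^2+n\,u\bar u\left[1-\left(2\pm\tfrac23\right)u\bar u\right].
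$$
The azimuthal means of $c$ and $c\ln c$ are $1/\pi$ and $(\ln2-1)/\pi$. For $\kappa\ll\nu$ they give
$$
\int\frac{{\rm d}\phi}{2\pi}\int_0^1{\rm d}u\;g_b(u)\min\left(\frac{\kappa c}{u},\nu\right)=\frac\kappa\pi\left[\ln\frac{\nu}{2\kappa}+2+d_b\right],\qquad d_b=\int_0^1\frac{g_b-1}{u}\,{\rm d}u .
$$
Comparison with (21) yields
$$
\Lambda_b=2\bar\kappa\,e^{-2-d_b},\qquad L_b(u)=\frac{\lambda_b}{\pi}\,\frac{g_b(u)}{(u\bar u)^2},\tag{23}
$$
where $\ln\bar\kappa$ is the mean of $\ln\kappa$ with weight $\delta\alpha\,{\rm d}\kappa$, and
$$d_q=-\frac34,\qquad d_{\parallel,\perp}=-\frac{11}{12}+\frac n3\pm\frac{1-2n}{36}.$$
None of the results in Section 5 relies on (23).

## 5 Results

### 5.1 Event shape distributions

We now add the bulk and the strips. By (15), the logarithm in (22) is reproduced by extending the bulk integral down to $|\ell_b|=\Lambda_b$. Including the change of $E_C$ in the energy cut, the hadron-level prediction is $\sigma^{\rm NNLO}[f]+\delta\sigma[f]$, with
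$$
\begin{aligned}
\delta\sigma[f]={}&P\int_{|\ell_b|>\Lambda_b}{\rm d}\sigma_B\left[a_F\,f'(F)\,\theta(E_C-\epsilon_{\rm lim})+\frac Q2\,X\,f(F)\,\delta(E_C-\epsilon_{\rm lim})\right]\\
&+\frac1Q\sum_b\int_0^1{\rm d}\beta\,(1+\beta)\,W_b(\beta)\int_0^1{\rm d}u\,L_b(u)\,H_\beta(u).
\end{aligned}\tag{24}
$$
The restriction on $\ell_b$ applies to both outgoing partons. The term with $X$ contributes only for $\tau_\gamma$ and $B_\gamma$. Relative to the Born cross section, the corrections to (24) are of order $(\Lambda/Q)^{3/2}$ and $\alpha_s\Lambda/Q$, up to logarithms.

Equation (24) is our main result. To compare it with the constant shift, define an effective coefficient $\bar a_F(F)$ through
$$\frac{{\rm d}\,\delta\sigma}{{\rm d}F}=-P\,\frac{\rm d}{{\rm d}F}\left[\bar a_F(F)\,\frac{{\rm d}\sigma_B}{{\rm d}F}\right].$$
With $\overline W=\sum_b(C_b/C_F)W_b$, Eq. (16) gives its leading term,
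$$
\bar a_F\,\frac{{\rm d}\sigma_B}{{\rm d}F}=\frac1\pi\ln\frac Q\Lambda\int_0^1{\rm d}\beta\,(1+\beta)\,\overline W(\beta)\Big[F'_\beta(0)\,\delta\big(F-F_\beta(0)\big)-F'_\beta(1)\,\delta\big(F-F_\beta(1)\big)\Big]+\dots,\tag{25}
$$
where the omitted terms carry no logarithm. All ingredients are given in (5) and Table 1. The constant shift thus misses a term that exceeds it by a factor $\ln(Q/\Lambda)$, and the coefficient of this term is fixed by $\alpha_0$.

For $\rho$, $C$ and $\tau_T$, only the second term in (25) is present. It is negative, opposite in sign to the constant shift. For the jet mass,
$$
\bar a_\rho(\rho)=-\frac{(1+\beta)\,\beta^2\rho}{\pi}\;\frac{\overline W(\beta)}{\int_{-\beta}^{\beta}{\rm d}w\,W(\beta,w)}\;\ln\frac Q\Lambda+\mathcal O(1),\qquad \beta=\sqrt{1-4\rho}.\tag{26}
$$

As an example, take the quark channel with transverse photons at $\beta=3/4$, so that $\rho\approx0.11$. The parton density cancels in (26). In units of $C_F$, $M_T^q$ equals $101.5$ with the gluon on the boundary and $9.4$ with the quark on the boundary, and its integral over $w$ is $41.3$. This gives $\bar a_\rho=-0.20\ln(Q/\Lambda)+{\rm const}$. Between $Q=15$ and $100$ GeV the coefficient drops by $0.37$, to be compared with the constant value $1/2$ used in [4].

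In two cases the complete linear correction is fixed by $\alpha_0$ alone.

The first is the region above the ridges, $9-6\sqrt2<C\le3/4$ and $1-\sqrt3/2<\tau_T\le1-1/\sqrt2$. On the boundary one has
$$C=3t\sin^2\theta_{ab},\qquad (1-\tau_T)^2=1-2t\,(1-|\cos\theta_{ab}|),\qquad t=\frac{uE_aE_b}{(E_a+uE_b)^2}.$$
Since $E_b<E_a$, both variables increase with $u$ on $[0,1]$, so $F_\beta(u)\le F_*$. For $f$ supported above the ridge, $h$ vanishes identically. Equation (24) then reduces to the Born average of (9).

The second case is the 1-jettiness. It is continuous when a particle crosses the boundary, so $h$ is constant and $S_b=0$. Correspondingly, $\Psi$ has only integrable logarithmic singularities. For $0<\tau_Q<1$ we obtain
$$\delta\sigma[f]=-P\int{\rm d}\sigma_B\;\Psi(\beta,w)\,f'(\tau_Q).\tag{27}$$
This extends the leading hadronization shift used in [5] from small $\tau_Q$ to the fixed-order region.

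The deviations from the constant coefficients are large even far from the boundary. Table 2 evaluates (13) for two partons at $45^\circ$ to the current axis.

| | $a_{\tau_\gamma}$ | $a_\rho$ | $a_{\tau_Q}$ |
|---|---|---|---|
| constant shift | 1 | 0.5 | 1 |
| $\gamma^*q\to qg$ | 0.34 | 0.12 | 0.78 |
| $\gamma^*g\to q\bar q$ | 1.29 | 0.46 | 1.95 |

**Table 2.** Shift coefficients at $\beta=1/\sqrt2$, $w=0$.

### 5.2 Kinematical ridges

At a ridge, $F_\beta(1)$ is stationary in $\beta$. The coefficient in (25) then grows like $(F_*-F)^{-1/2}$, and the expansion fails for weights $f$ that resolve this point. The relevant region turns out to be $\ell\sim\sqrt{\Lambda Q}$, where (19) applies. Expanding (4) and Table 1 gives
$$F-F_*=-A\,(\beta-\beta_*)^2+F_\ell\,\ell-F_u\,\frac Y\ell ,\tag{28}$$
with
$$
C:\quad A=6\sqrt2\,\beta_*^2,\quad F_\ell=\frac{6\beta_*^3}{E},\quad F_u=3\beta_*^6;\qquad\quad
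\tau_T:\quad A=\frac{2}{\sqrt3},\quad F_\ell=\frac{\sqrt{2/3}}{E},\quad F_u=\frac{1}{8\sqrt3}.
$$
The last two terms of (28) are both of order $\sqrt{\Lambda/Q}$ in this region. All other hadronization effects change $F$ only at order $\Lambda/Q$.

At fixed $Y$, set $t=F_\ell\ell-F_uY/\ell$ and $\zeta^2=4F_\ell F_uY$. Solving for $\ell>0$ gives
$$\frac{{\rm d}\ell}{{\rm d}t}=\frac{1}{2F_\ell}\left(1+\frac{t}{\sqrt{t^2+\zeta^2}}\right).$$
With $\Delta=F-F_*$, the integration over $\beta$ gives $\theta(t-\Delta)/\sqrt{A(t-\Delta)}$. Using (6) and subtracting the parton-level result, which has $\zeta=0$, we find
$$
\frac{{\rm d}\,\delta\sigma}{{\rm d}F}=\sum_b\frac{W_b(\beta_*)}{EF_\ell\sqrt A}\left\langle\int_\Delta^\infty\frac{{\rm d}t}{\sqrt{t-\Delta}}\left[\frac{t}{\sqrt{t^2+\zeta^2}}-{\rm sgn}\,t\right]\right\rangle_b .\tag{29}
$$
At $\Delta=0$ the integral is a beta function, equal to $-2\,\Gamma(3/4)^2\sqrt{\zeta/\pi}$. The correction at the ridge is therefore proportional to $\langle Y^{1/4}\rangle/Q^{1/4}$.

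The parton-level cusp is rounded over a width $\zeta$, where $\zeta^2=2.24\,Y/Q$ for $C$ and $\zeta^2=0.40\,Y/Q$ for $\tau_T$. For the illustrative values $Y=0.25$ GeV and $Q=15$ GeV, the widths are $0.19$ and $0.08$. Both exceed one experimental bin. A rigid shift moves the cusp without rounding it, so it cannot describe this region. Perturbative radiation also smears the ridge, and we have not determined whether (29) accounts for the discrepancy reported in [4].

## 6 Conclusions

We have derived the dependence of the leading power correction on the value of the shape variable for the DIS distributions in $\tau_\gamma$, $\tau_T$, $\rho$, $B_\gamma$ and $C$, and for 1-jettiness. Equation (24) replaces the constant shift in the hadron-level NNLO predictions of [4]. Jets that straddle the hemisphere boundary produce a correction of order $(\Lambda/Q)\ln(Q/\Lambda)$, whose coefficient is fixed by $\alpha_0$. The accompanying non-logarithmic term involves new, process-independent properties of quark and gluon fragmentation. These drop out above the ridges of $C$ and $\tau_T$, and for 1-jettiness. At the ridges, the correction decreases only as $Q^{-1/4}$.

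The improvement concerns the hadronization correction to the distributions. The perturbative order remains NNLO, and the mean values, whose leading correction comes from $F\to0$, are not treated. The derivation rests on assumptions (A) and (B) and is of leading order in the hard coupling, like the three-jet results in $e^+e^-$ annihilation [12–14]. It omits hadron masses [18] and higher-order logarithms, including the anomalous scaling of the soft parameter [19]. All quoted numbers are evaluations of the closed formulae, and no comparison with data has been made. Since (24) needs only Born-level integrals, it can be added to existing NNLO predictions in a future fit of $\alpha_s$ and $\alpha_0$.
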